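# The Exact Cost of Resets in Nested Counter Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nested counter system of height $k$ ($k$-NCS) rewrites labelled unordered trees of height at most $k$. Adding resets gives the model of $k$-NRCS. Balasubramanian and Schmidt proved that coverability for $k$-NRCS is $\mathbf F_{\Omega_k}$-complete, where $\Omega_k$ is a tower of $k$ $\omega$'s. Without resets, the problem was only known to lie between $\mathbf F_{\Omega_{k-1}}$ and $\mathbf F_{\Omega_k}$.

We determine the complexity of coverability for every $k$ and every bound $r$ on the number of labels that the root can reset. For $k\ge2$, two such labels already give $\mathbf F_{\Omega_k}$-hardness, and two are necessary. With fewer, the problem is $\mathbf F_{\Omega_{k-1}}$-complete for $k\ge3$. For $k=2$ it is $\mathbf F_{\omega\cdot2}$-complete if $r=0$ and $\mathbf F_{\omega\cdot3}$-complete if $r=1$. For $k=1$ it is EXPSPACE-complete if $r\le1$ and $\mathbf F_{r+1}$-complete for every finite $r\ge2$. In particular, this settles the complexity of $k$-NCS. Our proofs also give complete problems for $\mathbf F_{\omega^2}$ and for $\mathbf F_{\omega\cdot m}$, for all $m\ge2$.

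As an application, we obtain the exact complexity of parameterized rendez-vous verification over trees of any fixed depth.

## 1 Introduction

Many problems in verification and logic are decidable by a well-quasi-ordering argument and have non-elementary complexity. The fast-growing classes $\mathbf F_\alpha$ [11] classify such problems. In practice, a new problem is classified by reductions to and from a master problem whose complexity is known exactly, so it matters which features of a master problem make it hard.

Nested counter systems, introduced by Decker and Thoma [3], are such a family of master problems. At height 1 they are vector addition systems with states (VASS), and each further level allows counters whose elements are collections of lower counters. Balasubramanian and Schmidt [2] added *resets*, which delete all children of a node that carry a given label. They showed that coverability for the resulting $k$-NRCS is $\mathbf F_{\Omega_k}$-complete.

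Their theorem leaves open how much of this complexity is due to the resets. For the original reset-free model, the best known bounds are $\mathbf F_{\Omega_{k-1}}$-hardness and membership in $\mathbf F_{\Omega_k}$ [2, 4].

This paper answers the question for every height. Resets below the root turn out to have no effect on the complexity. What matters is the number $r$ of labels that can be reset *at the root*, and we prove a completeness result for every pair $(k,r)$. The theorem of [2] is the case $r=\infty$, and the reset-free model is the case $r=0$. For $k\ge2$, we strengthen the lower bound of [2] to $r=2$ and show that it fails for $r=1$.

**Related work.** The closest works are [2] and the paper of Delpy, Muscholl and Sutre [4], who reduce $k$-NRCS to $(k+1)$-NCS. We use the main theorem and the length function theorem of [2] as black boxes.

Coverability for VASS is EXPSPACE-complete [9, 10], and it is $\mathbf F_\omega$-complete with unrestricted resets [14, 11]. Schmitz [12] proved $\mathbf F_d$-completeness for lossy counter machines with $d$ counters in total. At height 1 we fix only the number of resettable counters and allow any number of ordinary ones.

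Lazić and Schmitz [8] proved that coverability for $\nu$-Petri nets is $\mathbf F_{\omega\cdot2}$-complete (see also [5]). These nets are close to 2-NCS, so our case $k=2$, $r=0$ should be regarded as their theorem in a different model. Hierarchies of reset arcs in Petri nets were studied for decidability in [1]. We know of no earlier natural complete problems for $\mathbf F_{\omega\cdot m}$ with $m\ge3$, or for $\mathbf F_{\omega^2}$.

**Our techniques.** The upper bounds rest on one observation: a subtree that the root cannot reset stays available until it is used. We therefore consider runs with an unlimited supply of some subtrees. This cuts the distances to the target into phases, and in each phase only boundedly many of the remaining non-resettable subtrees matter. The argument descends from Rackoff's [10] and from the star-monotone chains of ideals in [8]. Our version needs no ideals and works at every height. We then pack all phases into one bad sequence, which for $k\ge3$ lives over trees of height $k-1$. For $k=1$ we also use the antichain idea of [12].

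The lower bounds follow the budget scheme of Schnoebelen [14]: compute a large number weakly, simulate a Minsky machine with it, and confirm that nothing was lost. At height 2, the difficulty is that leftover subtrees cannot be removed and may corrupt the confirmation. We handle this with *checkers*, which confirm a value by recomputing it and recognise leftovers by time stamps. Addressing a growing number of counters by numerical data is in the spirit of the lower bound in [8].

Section 2 defines the model and states the results. Sections 3 and 4 prove the lower and upper bounds. Section 5 gives the application, and Section 6 concludes.

## 2 Preliminaries

### 2.1 Nested Reset Counter Systems

A *$k$-NRCS* $\mathcal N$ has a finite set $Q$ of labels and a finite set of transitions. Its *configurations* are the finite rooted unordered $Q$-labelled trees of height at most $k$. A transition is fired at a path $v_0,\dots,v_i$ that starts at the root and is labelled $p_0,\dots,p_i$. There are two kinds of transitions.

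- An *update* $(p_0,\dots,p_i)\to(q_0,\dots,q_j)$, with $i,j\le k$, relabels $v_l$ by $q_l$ for $l\le\min(i,j)$. If $j>i$, it attaches below $v_i$ a new path labelled $q_{i+1},\dots,q_j$. If $j<i$, it deletes the subtree at $v_{j+1}$.
- A *reset* $(p_0,\dots,p_i)\xrightarrow{P}(q_0,\dots,q_i)$, with $i<k$ and $P\subseteq Q$, relabels the path. It also deletes the subtree of every child of $v_i$ whose label is in $P$.

In [2] the set $P$ is a singleton. Resetting a set amounts to resetting its elements one after the other. A *$k$-NCS* is a $k$-NRCS without resets.

A reset is a *root reset* if $i=0$, and *deep* otherwise. The *width* of $\mathcal N$ is the number of labels that occur in the sets $P$ of its root resets. We call $\mathcal N$ *$h$-hierarchical* if all these sets belong to a chain $R_1\subseteq\dots\subseteq R_h$. Thus systems of width 0 are 0-hierarchical, and systems of width 1 are 1-hierarchical.

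Let $|C|$ be the number of nodes of $C$. Write $C\le D$ if $C$ is obtained from $D$ by deleting subtrees. This is a well-quasi-order (wqo). It is *compatible* with steps: if $C\le D$ and $C\to C'$, then the same transition gives $D\to D'$ with $C'\le D'$ [2]. The *coverability problem* asks, given $\mathcal N$, $C_{init}$ and $C_f$, whether $C_{init}\to^*D$ for some $D\ge C_f$.

### 2.2 Fast-growing Complexity Classes

We use the conventions of [11]. Let
$$F_0(x)=x+1,\qquad F_{\alpha+1}(x)=F_\alpha^{x+1}(x),\qquad F_\lambda(x)=F_{\lambda(x)}(x),$$
where $\lambda(x)$ is the standard fundamental sequence of the limit ordinal $\lambda$. In particular,
$$F_{\omega\cdot(a+1)}(x)=F_{\omega\cdot a+x+1}(x),\qquad F_{\omega^2}(x)=F_{\omega\cdot(x+1)}(x).$$
Each $F_\alpha$ is strictly increasing and satisfies $F_\alpha(x)>x$. Put $\Omega_1=\omega$ and $\Omega_{k+1}=\omega^{\Omega_k}$.

For $\alpha\ge3$, the class $\mathbf F_\alpha$ consists of the problems decidable in time $F_\alpha(p(n))$ for some $p$ in the lower function class $\mathscr F_{<\alpha}$. Reductions are also taken from $\mathscr F_{<\alpha}$. This class contains all elementary functions, and all primitive recursive functions if $\alpha\ge\omega$. We need three facts from [11, Sections 2.3 and 4].

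- **(F1)** $\mathbf F_\alpha$ is unchanged if the running time may be any elementary function of $F_\alpha(p(n))$.
- **(F2)** Let $g$ be strictly increasing and primitive recursive, and define $F_{g,\alpha}$ like $F_\alpha$ but with $F_{g,0}=g$. For $\alpha\ge\omega$, using $F_{g,\alpha}$ in place of $F_\alpha$ gives the same class.
- **(F3)** The following problem is $\mathbf F_\alpha$-hard. Given a two-counter Minsky machine $\mathcal M$ and a number $n$ in unary, decide whether $\mathcal M$ has a halting run that starts and ends with zero counters and keeps their sum at most $F_\alpha(n)$. (The restriction to two counters costs an elementary blow-up, which (F1) absorbs.)

We can now state our results.

**Theorem 1.** *Fix $k\ge1$ and $r\in\mathbb N\cup\{\infty\}$. Coverability for $k$-NRCS of width at most $r$ is complete for the following class.*

| | $r=0$ | $r=1$ | $2\le r<\infty$ | $r=\infty$ |
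|---|---|---|---|---|
| $k=1$ | EXPSPACE | EXPSPACE | $\mathbf F_{r+1}$ | $\mathbf F_\omega$ |
| $k=2$ | $\mathbf F_{\omega\cdot2}$ | $\mathbf F_{\omega\cdot3}$ | $\mathbf F_{\omega^\omega}$ | $\mathbf F_{\omega^\omega}$ |
| $k\ge3$ | $\mathbf F_{\Omega_{k-1}}$ | $\mathbf F_{\Omega_{k-1}}$ | $\mathbf F_{\Omega_k}$ | $\mathbf F_{\Omega_k}$ |

*The upper bounds allow arbitrary deep resets, and the lower bounds use none. In particular, the first column gives the complexity of $k$-NCS.*

**Theorem 2.** *Coverability for $h$-hierarchical 2-NRCS is $\mathbf F_{\omega\cdot(h+2)}$-complete for every fixed $h\ge0$. It is $\mathbf F_{\omega^2}$-complete when $h$ is part of the input. For $k\ge3$, coverability for $h$-hierarchical $k$-NRCS is $\mathbf F_{\Omega_{k-1}}$-complete in both cases.*

The last column of the table is the main theorem of [2], which also gives the upper bounds for $k,r\ge2$. EXPSPACE-hardness is due to Lipton [9]. We prove everything else below.

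Both directions use a small variant of the hydra game [7]. A position is a pair $(\mu,y)$, where $\mu$ is a finite multiset of ordinals below $\omega^2$ and $y\in\mathbb N$. There are three moves:

- **(a)** remove an element of $\mu$ and increment $y$;
- **(b)** replace an element $\beta+1$ by at most $y+1$ copies of $\beta$;
- **(c)** replace an element $\omega\cdot(a+1)+e$, where $e\in\mathbb N$, by $\omega\cdot a+y+1$.

**Lemma 3.** *Starting from $m$ copies of $\beta$ and the number $y$, the largest reachable number is $F_\beta^m(y)$.*

The proof is in Appendix A.

## 3 Lower Bounds for Coverability

Subsection 3.1 obtains all lower bounds of the form $\mathbf F_{\Omega_j}$ by moving resets around. Subsections 3.2 and 3.3 treat hierarchical systems of height 2, and Subsection 3.4 treats height 1.

We often replace a step by a *gadget*, which is a sequence of transitions during which the root carries fresh labels. A gadget is *faithful* if it can produce every result of the step, and each of its complete executions produces a configuration below some result of the step. By compatibility, faithful gadgets preserve coverability.

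### 3.1 Relocating Resets

Part 2 of the next lemma is due to [4]. The traversal in part 1 adapts the copying technique of [3, 2].

**Lemma 4.** *For fixed $k$, coverability for a $k$-NRCS reduces in polynomial time to coverability for each of the following:*

1. *a $k$-NRCS with the same root resets and no deep resets;*
2. *a $(k+1)$-NCS;*
3. *if $k\ge2$, a $k$-NRCS of width 2 with no deep resets.*

*Proof.* (1) Consider a deep reset of $P$ at a path $v_0,\dots,v_i$. The gadget marks this path with fresh labels, creates a marked sibling $v_i'$ of $v_i$, and calls $\mathrm{move}(v_i,v_i')$.

The procedure $\mathrm{move}(v,v')$ repeats the following any number of times: mark a child $w$ of $v$, create a marked child $w'$ of $v'$, call $\mathrm{move}(w,w')$, and give $w'$ the original label of $w$. It then deletes the subtree at $v$. In the outermost call, children with a label in $P$ may not be chosen. At the end, the path $v_0,\dots,v_{i-1},v_i'$ receives the labels $q_0,\dots,q_i$.

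The recursion has depth at most $k$, so its stack fits in the root label. Every node accessed ends a marked path or is a child of such a node, so updates suffice. The gadget can move every node that survives the reset, and it moves no other node. Hence it is faithful.

(2) Put a new root above every configuration and prefix every transition with its label. All resets are now deep, so (1) applies.

(3) First apply (1). Then encode each child of the root with label $q$ by a node with a fresh label $\mathsf a$ and one extra leaf $\hat q$. This uses $k\ge2$. The encoding preserves and reflects $\le$.

To simulate an update, first decode the child of the root on its path, if there is one, by removing $\hat q$ and restoring the label $q$. Fire the update. Then encode the modified or newly created child, if there is one.

To simulate a root reset of $P$, proceed in four stages.

1. Relabel to $\mathsf b$ any number of $\mathsf a$-nodes that have a leaf $\hat q$ with $q\notin P$.
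2. Reset $\mathsf a$.
3. Relabel any number of $\mathsf b$-nodes to $\mathsf a$.
4. Reset $\mathsf b$.

These gadgets are faithful, and only $\mathsf a$ and $\mathsf b$ are reset. ∎

Together with [2], part 3 gives $\mathbf F_{\Omega_k}$-hardness for $k,r\ge2$, and part 2 gives $\mathbf F_{\Omega_{k-1}}$-hardness for $k$-NCS with $k\ge3$.

### 3.2 Programs with Pools

For height 2 we use an intermediate language. A *program* has nondeterministic finite control, registers over $\mathbb N$, and *pools*. A pool holds a finite multiset of tuples of numbers, of a fixed arity. Each pool has a *rank* in $\{1,2,\dots\}\cup\{\infty\}$, and pools of rank $\infty$ are called *permanent*. The instructions are:

- `x++`, and `x--`, which blocks if $x=0$;
- $x:=e$, where $e$ is built from registers and constants with $+$ and $\min$;
- `put`, which adds the values of some registers as a tuple to a given pool;
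- `get`, which removes an arbitrary tuple from a given pool and loads it into some registers;
- $\mathtt{clear}_j$, for finite $j$, which empties all pools of rank at most $j$.

We write `loop {B}` for executing `B` any number of times. A program has *rank $h$* if all its finite pool ranks and all its indices $j$ are at most $h$. A *run* is an execution that reaches the end of the program.

**Lemma 5.** *Whether a program of rank $h$ has a run from zero registers and empty pools reduces to coverability for an $h$-hierarchical 2-NRCS without deep resets. If $h\le1$, this system has width at most $h$.*

The tuples become children of the root. The routine details are in Appendix B.

We need two kinds of subprograms. Both must behave as specified whenever their permanent pools are initially empty, whatever their other pools and auxiliary registers contain.

**Definition 6.** An *iterator* $\mathsf I(w,i)$ for a function $f$ does not modify $i$, and the largest value of $w$ at the end of a run is $f^i(w)$.

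A *checker* $\mathsf C(u,v)$ for $f$ does not modify $v$ and never increases $u$. It has a run that leaves $u$ unchanged if and only if $v\ge f(u)$. We call such a run *honest*.

**Theorem 7.** *Given $h,d\in\mathbb N$, one can construct in primitive recursive time an iterator and a checker of rank $h$ for $F_{\omega\cdot(h+1)+d}$.*

We first show that this gives the lower bounds. Let $\mathcal M$ and $n$ be as in (F3), and let $f=F_{\omega\cdot(h+1)+n+1}$. Then $f(n)=F_{\omega\cdot(h+2)}(n)$. Consider the following program.

1. Set $u:=n$ and $v:=n$, and run the iterator for $f$ on $v$ with $i=1$.
2. Simulate $\mathcal M$ until it halts. Pair each increment of a counter with `v--` and each decrement with `v++`. Replace each zero test by setting the counter to 0.
3. Run the checker $\mathsf C(u,v)$ for $f$, and then decrement $u$ exactly $n$ times.

During step 2, the sum of $v$ and the two counters is at most $f(n)$. It never increases, and it drops at every wrong zero test. Step 3 can be completed if and only if $v\ge f(n)$. So the program has a run if and only if $\mathcal M$ is a positive instance of (F3).

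By Lemma 5, this proves $\mathbf F_{\omega\cdot(h+2)}$-hardness. Taking $f=F_{\omega\cdot(n+1)}$, which has rank $n$, proves $\mathbf F_{\omega^2}$-hardness when $h$ is part of the input.

### 3.3 Constructing Iterators and Checkers

Iterators need no clearing.

**Lemma 8.** *For every $\beta=\omega\cdot a_0+e_0$ there is an iterator of rank 0 for $F_\beta$.*

*Proof.* Store the ordinal $\omega\cdot a+e$ as the pair $(a,e)$ in a permanent pool, and run:

```
c := i;  a := a0;  e := e0;  loop { c--; put(a,e) };
loop { get(a,e);
       either  w++
       or      e--;  c := w+1;  loop { c--; put(a,e) }
       or      a--;  e := w+1;  put(a,e) }
```

The three branches are the moves (a), (b) and (c), so Lemma 3 applies. ∎

Checkers are built from the following template $\mathrm{Next}[\mathsf I,\mathsf C]$, which has parameters $u$ and $v$.

```
    i := u;  j := 0;  z := v;
L:  w := u;  I(w,i);  C(w,z);  z := w;
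    either  i--;  j++;  goto L
    or      u := min(u, j, z)
```

We call each pass through the line `L` a *round*.

**Lemma 9.** *Suppose that in every round $\mathsf I$ and $\mathsf C$ behave as an iterator and a checker for $F_\beta$. Then $\mathrm{Next}[\mathsf I,\mathsf C]$ is a checker for $F_{\beta+1}$.*

*Proof.* Consider an honest run. We always have $i+j=u$, and the last instruction forces $j=u$. So there is exactly one round for each $i=u,u-1,\dots,0$.

In round $i$, let $w_i$ and $w_i'$ be the values of $w$ before and after $\mathsf C$. Then $w_i'\le w_i\le F_\beta^i(u)$. Put $w'_{u+1}=v$, so that $z=w'_{i+1}$ when $\mathsf C$ is called in round $i$.

We show $w_i'\ge F_\beta^i(u)$ by induction on $i$. The case $i=0$ is forced by the last instruction. If the claim holds for $i\le u$, then $w_i'=w_i=F_\beta^i(u)$. So the call of $\mathsf C$ in round $i$ was honest, which gives $w'_{i+1}\ge F_\beta^{i+1}(u)$. For $i=u+1$ we obtain $v\ge F_{\beta+1}(u)$.

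Conversely, let $v\ge F_{\beta+1}(u)$. Choosing $w_i=F^i_\beta(u)$ and an honest call in every round gives an honest run. ∎

The hypothesis of Lemma 9 is not automatic, because one round may leave tuples in the permanent pools for the next. Time stamps solve this.

**Lemma 10.** *Let $\beta<\omega^2$. From a checker of rank $h$ for $F_\beta$ one can construct a checker of rank $h$ for $F_{\beta+1}$.*

*Proof.* Use the template with the given checker and the iterator of Lemma 8, on disjoint pools. Add one coordinate to every permanent pool. Each `put` stores the current $j$ there. Each `get` reads this stamp $\tau$ and then executes $u:=\min(u,\tau+i)$.

Let $u_0$ be the initial value of $u$. We always have $\tau\le j$ and $i+j=u_0$. So the new instruction keeps $u$ at $u_0$ exactly when $\tau=j$, that is, when the tuple was created in the current round.

Hence, in an honest run, each round executes $\mathsf I$ and $\mathsf C$ as if their permanent pools had been empty. Conversely, every such execution is possible without changing $u$. The proof of Lemma 9 therefore applies. ∎

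Call a subprogram *reusable* if it has no permanent pools. A reusable subprogram meets its specification at every call. An iterator or checker of rank $h$ can be made reusable at rank $h+1$: give its permanent pools rank $h+1$, and start it with $\mathtt{clear}_{h+1}$.

**Lemma 11.** *From a reusable iterator $\mathsf I_0$ and a reusable checker $\mathsf C_0$ for $F_{\omega\cdot a}$, both of rank $h$, one can construct a checker of rank $h$ for $F_{\omega\cdot(a+1)}$.*

*Proof.* Define procedures with local registers by
$$\mathsf I_{m+1}(w,i)=\big(c:=i;\ \mathtt{loop}\ \{\texttt{c--};\ \mathsf I_m(w,w+1)\}\big),\qquad \mathsf C_{m+1}=\mathrm{Next}[\mathsf I_m,\mathsf C_m],$$
where second arguments are passed by value. By induction and Lemma 9, $\mathsf I_m$ and $\mathsf C_m$ are a reusable iterator and a reusable checker for $F_{\omega\cdot a+m}$. It thus suffices to execute $\mathsf C_{u+1}(u',v)$ on a copy $u'$ of $u$.

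The text of the procedures does not depend on $m$ when $m>0$. So this is a recursive program, and it remains to implement its stack.

We use a register $m$ for the current index, a register $d$ for the stack height, and a register $s$. Initially $m=s=u+1$ and $d=0$, and we maintain $m+d=u+1$. To *assert* an expression $e$ is to execute $s:=\min(s,e)$. Each call site has its own new permanent pool.

- On entry, a procedure guesses whether $m=0$. If so, it asserts $d$ and runs $\mathsf I_0$ or $\mathsf C_0$. If not, it executes `m--; m++` and runs the recursive body.
- A call puts the local registers, with the stamp $d$, into the pool of its site. It then executes `m--; d++`.
- On exit, a procedure guesses whether $d=0$. If so, it asserts $m$ and the recursion ends. If not, it executes `d--; m++`, chooses a call site, gets a tuple with some stamp $\tau$ from that pool, asserts $\tau+m$, and resumes at that site.

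Arguments and results are passed in extra registers. When the recursion ends, we execute `s--` and $u:=\min(u,u',s)$.

A run is honest exactly when $u'$ is unchanged and no assertion lowered $s$. If no assertion lowers $s$, then both guesses are always correct. Moreover, between calls and returns the new pools hold exactly one tuple for each stamp $0,\dots,d-1$. Indeed, at a return we have $\tau\le d$ after the decrement, and the assertion gives $\tau+m\ge d+m$. So $\tau=d$, and the tuple retrieved is the top of the stack.

Thus the runs in which no assertion lowers $s$ are exactly the runs of $\mathsf C_{u+1}(u',v)$. An honest run therefore exists if and only if $v\ge F_{\omega\cdot a+u+1}(u)=F_{\omega\cdot(a+1)}(u)$. ∎

*Proof of Theorem 7.* The iterator is given by Lemma 8.

For $F_0$, the programs `w := w+i` and `z := v; z--; u := min(u,z)` are a reusable iterator and a reusable checker of rank 0. Lemma 11 turns them into a checker of rank 0 for $F_\omega$.

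Suppose we have a checker of rank $h$ for $F_{\omega\cdot(h+1)}$. Make it and the iterator of Lemma 8 reusable at rank $h+1$. Lemma 11 then gives a checker of rank $h+1$ for $F_{\omega\cdot(h+2)}$.

So for every $h$ we have a checker of rank $h$ for $F_{\omega\cdot(h+1)}$. Now apply Lemma 10 $d$ times. Each of these constructions takes polynomial time, so the whole construction is primitive recursive. ∎

### 3.4 Systems of Height One

A 1-NRCS of width $r$ can execute any program that increments and decrements counters and sets at most $r$ of them to zero. Fix $r\ge2$. We use the following weak computers in the style of [14]. In the programs with index $j+1$, the letter `c` stands for a counter $c_{j+1}$.

```
W(1):    y:=0; loop{x--; y++}; x:=0; x++; loop{y--; x++; x++}
W(j+1):  c:=0; y:=0; loop{x--; y++}; x:=0; loop{y--; x++; c++};
         c++; loop{c--; W(j)}
V(1):    x--; y:=0; loop{x--; x--; y++}; x:=0; loop{y--; x++}
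V(j+1):  c:=0; loop{V(j); c++}; c--;
         y:=0; loop{x--; c--; y++}; x:=0; loop{y--; x++}
```

By induction, the largest output of `W(j)` on input $x$ is $F_j(x)$. Also, `V(j)` can turn $F_j(x')$ into $x'$, and each of its outputs $x'$ on input $x$ satisfies $F_j(x')\le x$.

For the inductive step of the last claim, suppose the first loop of `V(j+1)` runs $m$ times and leaves the value $x''$. Then $F_j^m(x'')\le x$ and $x'\le\min(x'',m-1)$. Hence $F_j^{x'+1}(x')\le x$.

Given $\mathcal M$ and $n$ as in (F3), consider the following program.

1. Set $x$ to $n$ and run $n+1$ copies of `W(r)`. Execute `loop{x--; v++}` for a new counter $v$, and reset $x$ and $y$.
2. Simulate $\mathcal M$ on the counters $x,y$ with budget $v$, as in Subsection 3.2.
3. Reset $x$ and execute `loop{v--; x++}`. Run $n+1$ copies of `V(r)`, and then decrement $x$ exactly $n$ times.

Each copy of `W(r)` or `V(r)` gets its own counter $c_r$. This counter is zero when the copy starts, so we omit its reset. Only the $r$ counters $x,y,c_2,\dots,c_{r-1}$ are then reset.

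Step 1 yields a budget of at most $F_r^{n+1}(n)=F_{r+1}(n)$, and equality is possible. Step 3 can be completed exactly when $v\ge F_{r+1}(n)$. As before, this proves $\mathbf F_{r+1}$-hardness.

## 4 Upper Bounds for Coverability

We bound the length of shortest covering runs. Subsection 4.1 extracts small configurations from such runs. Subsection 4.2 decomposes the possible lengths into phases, at any height. Subsection 4.3 turns the phases into a single bad sequence when $k\ge2$, and Subsection 4.4 bounds them directly when $k=1$.

Fix a $k$-NRCS $\mathcal N$ with $N=|Q|$ labels and a target $C_f$. Let $n$ be the size of the instance. A sequence $x_0,x_1,\dots$ is *bad* if $x_i\not\le x_j$ whenever $i<j$.

### 4.1 Backward Chains

Let $\mathrm{dist}(C)$ be the least length of a run from $C$ that covers $C_f$, or $\infty$ if there is none. By compatibility, the sets $\{C:\mathrm{dist}(C)\le i\}$ are upward closed. They increase with $i$, so they stabilise. Hence there is a largest finite distance $\ell=\ell(\mathcal N,C_f)$. Put $s_j=|C_f|+kj$.

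A *token* is a labelled tree of height at most $k-1$. The tokens of a configuration are the subtrees at the children of its root. The *label* of a token is the label of its root.

**Lemma 12.** *Let $C_i\to\dots\to C_0\ge C_f$ be a shortest covering run from $C_i$. There are configurations $E_j\le C_j$ with $E_0=C_f$, $\mathrm{dist}(E_j)=j$ and $|E_j|\le s_j$, such that for every $j<i$:*

1. *the transition used in $C_{j+1}\to C_j$ leads from $E_{j+1}$ to a configuration above $E_j$;*
2. *after removing at most one token, the tokens of $E_{j+1}$ form a sub-multiset of those of $E_j$;*
3. *if that transition is a root reset of $P$, then $E_{j+1}$ has no token with a label in $P$.*

*Proof.* View $E_j$ as a set of nodes of $C_j$. Let $E_{j+1}$ consist of the path at which the transition is fired, together with the nodes of $E_j$ that already exist in $C_{j+1}$. This adds at most $k$ nodes, and the three properties follow directly. Property 1 and compatibility give $\mathrm{dist}(E_j)\le j$. Also $\mathrm{dist}(E_j)\ge\mathrm{dist}(C_j)=j$. ∎

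We call $E_0,\dots,E_i$ a *backward chain*.

By the lemma, every minimal configuration of distance at most $i$ has at most $s_i$ nodes. The backward algorithm [6] computes these configurations for $i=0,1,\dots$ until they stabilise. It therefore decides coverability in time elementary in $n+\ell$. By (F1), it remains to bound $\ell$.

### 4.2 Supplies and Phases

Fix a set $R\subseteq Q$ that contains every label reset at the root. A token is *stable* if its label is not in $R$. A *supply* is a downward-closed set of stable tokens.

For a finite multiset $U$ of tokens, let $C+U$ be $C$ with these tokens attached to its root. For a supply $S$, define
$$d_S(C)=\min\{\mathrm{dist}(C+U): U\text{ is a finite multiset over }S\}.$$
This quantity cannot increase when $C$ or $S$ grows. It does not change when tokens of $S$ are added to or removed from $C$.

Stability is used in one place only. If $C\to D$, then $C+U\to D+U$ for every multiset $U$ of stable tokens. Hence
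$$C\to D\quad\text{implies}\quad d_S(C)\le d_S(D)+1.\tag{1}$$

Suppose $d_S(C)=i<\infty$. Choose $U$ over $S$ with $\mathrm{dist}(C+U)=i$, and a shortest covering run $C+U=C_i\to\dots\to C_0$. By (1), we have $d_S(C_j)\ge j$ for all $j$. So the backward chain of this run satisfies
$$d_S(E_j)=j\qquad(0\le j\le i).\tag{2}$$

Let $\ell(S)$ be the largest finite value of $d_S$. Then $\ell(S)\le\ell(\emptyset)=\ell$, and by (2) every value up to $\ell(S)$ is attained. We say that $S$ is *alive at $t$* if $\ell(S)\ge t$. It is *$t$-maximal* if it is maximal under inclusion among the supplies alive at $t$.

**Lemma 13.** *There are finitely many $t$-maximal supplies, and every supply alive at $t$ is contained in one. If $S$ is $t$-maximal, then every stable token outside $S$ lies above a token outside $S$ with at most $s_t$ nodes.*

*Proof.* For a supply $S$, let $\bar S$ be the set of stable tokens $x$ such that every token $y\le x$ with $|y|\le s_t$ is in $S$. This is a supply that contains $S$ and has the same tokens of size at most $s_t$. There are only finitely many supplies of the form $\bar S$.

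Suppose $d_{\bar S}(C)\le i\le t$. By Lemma 12, there are $U$ over $\bar S$ and $E\le C+U$ with $|E|\le s_t$ and $\mathrm{dist}(E)\le i$. The tokens of $E$ that are mapped into $U$ have at most $s_t$ nodes, so they belong to $S$. Hence $d_S(C)\le i$.

It follows that $d_S(C)=t$ implies $d_{\bar S}(C)=t$. So $\bar S$ is alive at $t$ whenever $S$ is. This gives the first two claims, and it shows that $S=\bar S$ for every $t$-maximal $S$, which is the last claim. ∎

Let $\nu_t$ be the number of tokens with at most $s_t$ nodes, and put $b_t=s_t(\nu_t+1)$. This is elementary in $N+s_t$. The next lemma is the heart of the proof. Its bound depends on $t$ only, however large $d_S(C)$ is.

**Lemma 14.** *Let $S$ be $t$-maximal, and let $t\le d_S(C)<\infty$. Then $C$ has at most $b_t$ stable tokens outside $S$.*

*Proof.* Suppose it has more. By Lemma 13 and the pigeonhole principle, some stable token $y\notin S$ lies below at least $s_t$ tokens of $C$. Let $S'=S\cup\{x:x\le y\}$.

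By maximality, $S'$ is not alive at $t$. Since $d_{S'}(C)\le d_S(C)$ is finite, we get $d_{S'}(C)<t$. So there are $U$ over $S'$ and $E\le C+U$ with $|E|\le s_t$ and $\mathrm{dist}(E)<t$.

Now $E$ has fewer than $s_t$ tokens. Those that are mapped into tokens of $U$ outside $S$ lie below $y$. They can therefore be mapped instead to distinct unused tokens of $C$ above $y$. Hence $E\le C+U'$ for some $U'$ over $S$. This gives $d_S(C)<t$, a contradiction. ∎

**Proposition 15 (Phases).** *There are numbers $0=t_0<t_1<\dots<t_{L+1}=\ell+1$ with the following properties.*

1. *There is a bad sequence of tokens $y_1,\dots,y_L$ with $|y_m|\le s_{t_m}$.*
2. *For each $m\le L$, there are a backward chain $(E^m_j)_{j<t_{m+1}}$ and a bad sequence $(B^m_j)_{t_m\le j<t_{m+1}}$. Each $B^m_j$ is obtained from $E^m_j$ by deleting stable tokens, and it has at most $b_{t_m}$ stable tokens.*

*Proof.* As long as $t_m\le\ell$, the empty supply is alive at $t_m$, so we can define
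$$t_{m+1}=1+\max\{\ell(S):S\text{ is }t_m\text{-maximal}\}.$$
Then $t_m<t_{m+1}\le\ell+1$. Let $L$ be the last index with $t_L\le\ell$.

(1) Choose a $t_L$-maximal supply $S_L$. For $m=L,\dots,1$, the supply $S_m$ is alive at $t_{m-1}$, so we can choose a $t_{m-1}$-maximal supply $S_{m-1}\supseteq S_m$. The inclusion is strict, because $\ell(S_{m-1})<t_m\le\ell(S_m)$.

By Lemma 13 and downward closure, there is $y_m\in S_{m-1}\setminus S_m$ with $|y_m|\le s_{t_m}$. For $m<m'$ we have $y_{m'}\in S_m$ and $y_m\notin S_m$. Hence $y_m\not\le y_{m'}$.

(2) Take a $t_m$-maximal supply $S$ with $\ell(S)=t_{m+1}-1$, and a backward chain of this length that satisfies equation (2). Let $B_j^m$ be $E_j^m$ without its tokens in $S$. Then $d_S(B^m_j)=j$. Since $d_S$ cannot increase along $\le$, the sequence is bad. Lemma 14 bounds the number of stable tokens. ∎

We call the interval $[t_m,t_{m+1})$ *phase $m$*.

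### 4.3 Interpreting Phases as Nested Multisets

We first recall the length function theorem of [2]. A *nested multiset wqo* is built from the empty order by disjoint sums $A+B$ and finite multisets $\mathbb M(A)$, where multisets are ordered by embedding. The norm of a multiset is $\sum_x\max(|x|,1)$, summed over its elements. The *order type* is defined by
$$o(\emptyset)=0,\qquad o(A+B)=o(A)\oplus o(B),\qquad o(\mathbb M(A))=\omega^{o(A)},$$
where $\oplus$ is the natural sum. Examples are the antichain $\Gamma_q$ with $q$ elements and $\mathbb N=\mathbb M(\Gamma_1)$. Note that $\mathbb M(A)\times\mathbb M(B)\cong\mathbb M(A+B)$, where the norms of the two components add up.

A *control function* $g$ is primitive recursive, strictly increasing and superadditive, with $g(x)\ge x$. A sequence is *$(g,x)$-controlled* if its element of index $j$ has norm at most $g^j(x)$.

**Theorem 16** ([2, Section 4.6], with the monotonicity facts of [13]). *Fix $\lambda<\varepsilon_0$ and a control function $g$, and let $\hat g(x)=x\cdot g(x)$. There is a polynomial $p$ with the following property. Let $A$ be a nested multiset wqo with $o(A)<\omega^\lambda$, such that all coefficients in the hereditary Cantor normal form of $o(A)$ are at most $x$. Then every $(g,x)$-controlled bad sequence over $A$ has length at most $F_{\hat g,\lambda}(p(x))$.*

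Now let $k\ge2$. Put $T_0=\Gamma_{N+2}$, and let $T_{i+1}$ be the sum of $N+2$ copies of $\mathbb M(T_i)$. Then $T_i$ is the order of trees of height at most $i$ over $Q$ and two fresh labels $\mathsf a,\mathsf b$. Moreover, $o(T_i)<\Omega_{i+1}$. Define
$$Z=\mathbb M(T_{k-2}+\Gamma_2),\qquad Y=\begin{cases}\mathbb M(\mathbb N+\Gamma_2)&\text{if }k=2,\\ Z&\text{if }k\ge3.\end{cases}$$
The summand $\Gamma_2$ contributes a factor $\mathbb N^2$. In this factor we can store an element of any finite set $\{0,\dots,q\}$, using the pairwise incomparable pairs $(a,q-a)$.

Number the labels $1,\dots,N$. Encode a token $y$ as the element $z(y)\in Z$ that stores its label and the multiset of its child subtrees. Then $z(y)\le z(y')$ implies $y\le y'$, and $z(y)$ has norm at most $N+|y|$. For phase 0, let $y_0$ be a single node with an extra label 0. Then $z(y_0),\dots,z(y_L)$ is a bad sequence.

The next lemma is where a level is saved. It is essential that $Y$ does not depend on $b$.

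**Lemma 17.** *For every $b$ there is a map $\mathrm{enc}_b$ from the configurations with at most $b$ tokens to $Y$, such that $\mathrm{enc}_b(C)\le\mathrm{enc}_b(D)$ implies $C\le D$. The norm of $\mathrm{enc}_b(C)$ is bounded by an elementary function of $N+b+|C|$.*

*Proof.* List the tokens of $C$ in some order as $x_1,\dots,x_m$. The *shape* of $C$ consists of its root label and the list of labels of these tokens. We store the shape in the factor $\mathbb N^2$, so comparable encodings have the same shape. The number of shapes is elementary in $N+b$.

Suppose $k\ge3$. To the root of each child subtree of $x_j$, attach $j$ leaves $\mathsf a$ and $b-j$ leaves $\mathsf b$. The resulting trees lie in $T_{k-2}$, because $k-2\ge1$. We store the multiset of all these trees. Such a tree can only embed into a tree with the same index $j$. So an embedding between the encodings of $C$ and $D$ embeds the $j$-th token of $C$ into the $j$-th token of $D$, for each $j$.

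Suppose $k=2$. Then $C$ is determined by its shape and a vector in $\mathbb N^{mN}$ that counts the leaves of each label in each token. Add to the shape a permutation that sorts this vector, and store the multiset of its entries. If one multiset of $mN$ numbers embeds into another, then their sorted lists compare componentwise. Since the permutations agree, the original vectors compare componentwise too. ∎

**Proposition 18.** *There is an increasing elementary function $e$, depending only on $k$, with the following property. If $\mathcal N$ is $h$-hierarchical, then there is a bad sequence $w_0,\dots,w_\ell$ over $W_h=(Z\times Y)^{h+1}$ in which every component of $w_j$ has norm at most $e(N+s_j)$.*

*Proof.* Choose $e$ so that $e(N+s_j)$ bounds the norms of $z(y)$ and $\mathrm{enc}_{b_t}(C)$ whenever $t\le j$ and $|y|,|C|\le s_j$. We argue by induction on $h$, for all systems over $Q$ and all targets.

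If $h=0$, take $R=\emptyset$, so that all tokens are stable. For $j$ in phase $m$, put
$$w_j=\big(z(y_m),\ \mathrm{enc}_{b_{t_m}}(B^m_j)\big).$$
This sequence is bad by Proposition 15.

If $h>0$, take $R=R_h$. Call an index $c$ in phase $m$ a *cut* if $c=t_m$, or if the chain transition fired from $E^m_c$ is a root reset of $R_h$. At every cut, $B^m_c$ has at most $b_{t_m}$ tokens in total. In the first case this holds because $|B^m_c|\le s_{t_m}$. In the second case all its tokens are stable, by Lemma 12(3).

Let $\mathcal N'$ be $\mathcal N$ without the root resets of $R_h$. This system is $(h-1)$-hierarchical. For each cut $c$ in phase $m$, let $w^c_0,w^c_1,\dots$ be the bad sequence over $W_{h-1}$ given by the induction hypothesis for $\mathcal N'$ and the target $E^m_c$.

Let $j$ be in phase $m$, and let $c\le j$ be the last cut up to $j$. By Lemma 12(1) and compatibility, $E^m_j$ covers $E^m_c$ in $j-c$ steps of $\mathcal N'$. It cannot do so in fewer steps, since $\mathrm{dist}(E_j^m)=j$ and $\mathrm{dist}(E^m_c)=c$. Hence $\ell(\mathcal N',E^m_c)\ge j-c$, and we may put
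$$w_j=\big(z(y_m),\ \mathrm{enc}_{b_{t_m}}(B^m_c),\ w^c_{j-c}\big).$$
The norm bound holds because $|E^m_c|+k(j-c)\le s_j$.

Finally, let $j<j'$. If they lie in different phases, the first component shows that $w_j\not\le w_{j'}$. If they lie in the same phase but have different last cuts, the second component shows it. Otherwise the third does. ∎

We can now bound $\ell$. Assume without loss of generality that $h\le n$. The product $W_h$ is a nested multiset wqo of order type $\omega^\gamma$, whose coefficients are polynomial in $n$.

- If $k=2$, then $\gamma=\omega\cdot(h+1)+(h+1)(N+6)$. So $\gamma<\omega\cdot(h+2)<\omega^2$.
- If $k\ge3$, then $\gamma$ is a finite natural sum of ordinals below $\Omega_{k-1}$. So $\gamma<\Omega_{k-1}$.

The norm of $w_j$ and the coefficients are at most $e'(n+j)$, for an increasing elementary function $e'$ that depends only on $k$. The function $g(x)=x\,(2+e'(x))$ is a control function, and $g^j(g(n))\ge g(n+j)$. So the sequence is $(g,g(n))$-controlled.

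Apply Theorem 16 with $\lambda=\omega\cdot(h+2)$, $\lambda=\omega^2$ or $\lambda=\Omega_{k-1}$, as appropriate. Together with (F1) and (F2), this gives all upper bounds of Theorem 2. It therefore also gives those of Theorem 1 for $k\ge2$ and $r\le1$.

### 4.4 Systems of Height One

For $k=1$ a sharper count is needed. The next lemma uses the passage from bad sequences to antichains from [12]. The *weight* of an element of $\Gamma_q\times\mathbb N^r$ is the sum of its $r$ coordinates.

**Lemma 19.** *Let $r\ge1$. Consider a bad sequence over $\Gamma_q\times\mathbb N^r$ whose first weight is at most $s$ and whose weights increase by at most 1 in each step. Its length is at most $q\,(F_{r-1}^q(s+1)+1)^r$.*

*Proof.* The elements are distinct, so it suffices to bound the weights by $F^q_{r-1}(s+1)$. Suppose the largest weight is $s+K$ with $K\ge1$. For $0\le i<K$, let $a_i$ be the first element of weight $s+1+i$. The elements $a_i$ occur in this order and have increasing weights. Since the sequence is bad, they are pairwise incomparable.

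A *slice* of dimension $d\ge1$ is a set obtained by fixing the $\Gamma_q$ component and $r-d$ coordinates. At stage $i$, we maintain a family of slices that covers $a_i,a_{i+1},\dots$. We associate with it the game position $(\mu,y)$ in which $y=s+1+i$ and $\mu$ has one element $d-1$ for each slice of dimension $d$. We start with the $q$ slices of dimension $r$.

At stage $i$, choose a slice that contains $a_i$, and let $d$ be its dimension.

- If $d=1$, the slice is totally ordered, so it contains no later $a_{i'}$. We discard it. This is move (a).
- If $d\ge2$, every later $a_{i'}$ in the slice is smaller than $a_i$ in some free coordinate. These elements are covered by at most $y$ slices of dimension $d-1$, which replace the chosen slice. This is move (b) with one extra copy, followed by move (a) on that copy.

After $K$ stages we have $y=s+1+K$. By Lemma 3, this is at most $F_{r-1}^q(s+1)$. ∎

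Let $\mathcal N$ be a 1-NRCS of width at most $r$, where $r\ge1$. After adding unused labels, we may assume $|R|=r$. Tokens are now just labels, so Proposition 15(1) gives $L\le N$.

In phase $m$, the root label and the stable tokens of $B_j^m$ take at most $q=N(b_{t_m}+1)^N$ values, where $b_t=s_t(N+1)$. The other tokens form a vector in $\mathbb N^r$. By Lemma 12(2), its weight grows by at most 1 from $j$ to $j+1$. So Lemma 19 gives
$$t_{m+1}\le t_m+q\,\big(F^q_{r-1}(s_{t_m}+1)+1\big)^r.\tag{3}$$

If $r=1$, then $F_0^q(x)=x+q$, and (3) yields $n+t_{m+1}\le(n+t_m)^{O(n)}$. Hence $\ell\le2^{2^{O(n\log n)}}$. A run of this length can be guessed in exponential space, so the problem is in EXPSPACE by Savitch's theorem.

If $r\ge2$, we use that $F_{r-1}^q(x)\le F_r(\max(q,x))$ and that every elementary function is bounded by a fixed iterate of $F_2$. Thus (3) yields $n+t_{m+1}\le F_r^c(n+t_m)$ for a constant $c\ge1$ that depends only on $r$. Since there are at most $n+1$ phases,
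$$\ell\le F_r^{c(n+1)}(n)\le F_{r+1}\big(c(n+1)\big).$$
So the problem is in $\mathbf F_{r+1}$. This completes the proofs of Theorems 1 and 2.

## 5 Applications

Delpy, Muscholl and Sutre [4] study identical finite-state processes placed on the nodes of a tree. A process can synchronise by rendez-vous with its parent or with a child. Their coverability problem asks whether, on some tree of depth at most $d$, the root can reach a given state.

For fixed $d\ge2$, they show that this problem and coverability for $d$-NCS reduce to each other [4, Section 3]. They conclude that its complexity lies between $\mathbf F_{\Omega_{d-1}}$ and $\mathbf F_{\Omega_d}$. The first column of Theorem 1 closes this gap.

**Corollary 20.** *Coverability for rendez-vous processes over trees of depth at most $d$ is $\mathbf F_{\omega\cdot2}$-complete for $d=2$, and $\mathbf F_{\Omega_{d-1}}$-complete for every $d\ge3$.*

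The analogous problem for broadcast communication is $\mathbf F_{\Omega_d}$-complete [2]. Since the fast-growing hierarchy is strict [11], broadcast is strictly harder than rendez-vous at every depth $d\ge2$. For $d\ge3$, the difference is exactly one level of depth.

## 6 Conclusion

We have determined the complexity of coverability for nested counter systems at every height and for every number of labels resettable at the root. From height 3 on there is a dichotomy. Systems whose root resets form a chain are exactly as hard as reset-free systems, while two independently resettable labels are worth one full level of nesting. At heights 1 and 2, the same parameters give finer hierarchies, with complete problems for $\mathbf F_m$ ($m\ge3$), for $\mathbf F_{\omega\cdot m}$ ($m\ge2$) and for $\mathbf F_{\omega^2}$.

## A Proof of Lemma 3

For a multiset $\mu$ with elements $\beta_1\le\dots\le\beta_p$, put
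$$\Phi(\mu,y)=F_{\beta_p}(\cdots F_{\beta_1}(y)\cdots).$$
Then $\Phi(\mu,y)\ge y$, and the initial value of $\Phi$ is $F_\beta^m(y)$. We show that no move increases $\Phi$.

Write $\beta=\omega\cdot a_0+e_0$. Let $O_y$ be the set of ordinals $\omega\cdot a+e$ such that either $a=a_0$, or $a<a_0$ and $e\le y+1$. In every reachable position $(\mu,y)$, all elements of $\mu$ lie in $O_y$.

If $\gamma\le\gamma'$ are in $O_y$ and $z\ge y$, then $F_\gamma(z)\le F_{\gamma'}(z)$. This follows from $F_\delta\le F_{\delta+1}$ and $F_{\omega\cdot(a+1)}(z)=F_{\omega\cdot a+z+1}(z)$. Replacing an element of $\mu$ by a smaller element of $O_y$ lowers the sorted list pointwise, so it does not increase $\Phi$. This covers move (c).

Move (a) amounts to replacing an element by 0, and then removing this 0 while incrementing $y$. The second step preserves $\Phi$.

For move (b) on an element $\gamma+1$, let $z\ge y$ be the value obtained after applying the functions of all elements at most $\gamma$. The move replaces the next value $F_{\gamma+1}(z)=F_\gamma^{z+1}(z)$ by at most $F_\gamma^{y+1}(z)$. So it does not increase $\Phi$.

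Conversely, always play on a smallest element. Use (a) if it is 0, use (b) with $y+1$ copies if it is a successor, and use (c) if it is a limit. These moves preserve $\Phi$ and decrease $\mu$ in the well-founded multiset ordering. The play therefore ends with $\mu$ empty and with the number equal to the initial value of $\Phi$. ∎

## B Proof of Lemma 5

Order the states of a program by comparing registers componentwise and pools by multiset embedding, with equal control locations. Every instruction is monotone for this order. So it suffices to implement each instruction by a gadget that can produce each of its exact results, and never produces a state that is not below one of them.

The root holds the control location. It has one child $\mathsf{reg}$, whose leaves labelled $x$ count the value of register $x$. Registers can then be incremented and decremented, and they can be set to zero by deep resets. A tuple $(v_1,\dots,v_a)$ in a pool $P$ of rank $j$ is a child of the root labelled $\mathsf{cell}_j$. This child has one leaf $\hat P$ and $v_i$ leaves labelled $i$, for each $i$.

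To *move* one counter into another, repeat a decrement of the first and an increment of the second any number of times. Temporary registers are set to zero before each use. The instructions are implemented as follows.

- To copy $y$ into a temporary $z$, move $y$ into a temporary $z'$. Then repeat `z'--; y++; z++`. Both $y$ and $z$ end at most at the old value of $y$, and both can attain it.
- To compute a sum, move two temporaries into a third. To compute a minimum, repeatedly decrement both and increment the third. An assignment $x:=e$ evaluates $e$ in this way on copies, sets $x$ to zero, and moves the result into $x$.
- A `put` creates a child of the root with a fresh label $\mathsf{act}$ and a leaf $\hat P$. It moves copies of the arguments into the leaves of this child, and relabels it $\mathsf{cell}_j$.
- A `get` relabels to $\mathsf{act}$ some node $\mathsf{cell}_j$ that has a leaf $\hat P$. It sets the target registers to zero, moves the leaves into them, and deletes the node.
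- $\mathtt{clear}_j$ is the root reset of $R_j=\{\mathsf{cell}_1,\dots,\mathsf{cell}_j\}$.

The initial configuration consists of the root and $\mathsf{reg}$. The target is a single node labelled by the final location. The system is $h$-hierarchical, and its width is at most $h$. Finally, Lemma 4(1) removes the deep resets. ∎
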